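\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\cp}{cap}
\newcommand{\stage}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\par\smallskip\noindent}

\begin{document}

\title[Gallai's conjecture for dense graphs]{Robust components and Gallai's path decomposition conjecture for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallai conjectured that the edges of every connected graph on $n$ vertices can be partitioned into at most $\lceil n/2\rceil$ paths.
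We study this problem by splitting a dense graph into `robust components', an approach which K\"uhn, Lo, Osthus and Staden developed for long cycles in regular graphs.
For every $\alpha>0$ and every sufficiently large connected graph $G$ on $n$ vertices with minimum degree at least $\alpha n$, we prove the following.
\begin{itemize}
\item[(i)] Gallai's conjecture holds for $G$. This makes exact the bound $n/2+o(n)$ of Gir\~ao, Granet, K\"uhn and Osthus.
\item[(ii)] Even $\lfloor n/2\rfloor$ paths suffice, unless $G$ has more than $\lfloor n/2\rfloor(n-1)$ edges. This answers the dense case of a question of Bonamy and Perrett.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Path decompositions of dense graphs}
We prove Gallai's path decomposition conjecture for all large graphs of linear minimum degree.
Write $\pn(G)$ for the least number of paths whose edge sets partition $E(G)$.
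The conjecture dates from the 1960s (see~\cite{lovasz}).

\begin{conjecture}[Gallai]\label{gallai}
Every connected graph $G$ on $n$ vertices satisfies $\pn(G)\le\lceil n/2\rceil$.
\end{conjecture}

A path has at most $n-1$ edges, so $\lfloor n/2\rfloor$ paths cannot suffice if $e(G)>\lfloor n/2\rfloor(n-1)$.
Such a graph has odd order and is called an \emph{odd semi-clique}.
Bonamy and Perrett~\cite{bp} asked whether this is the only obstruction. In~\cite{bs} their question appears as a conjecture.

\begin{conjecture}\label{strong}
Every connected graph $G$ on $n$ vertices which is not an odd semi-clique satisfies $\pn(G)\le\lfloor n/2\rfloor$.
\end{conjecture}

Lov\'asz~\cite{lovasz} proved that every graph decomposes into at most $\lfloor n/2\rfloor$ paths and cycles.
Dean and Kouider~\cite{dk} and Yan~\cite{yan} showed that $\pn(G)\le 2n/3$.
Conjecture~\ref{gallai} is known under various restrictions on the subgraph induced by the vertices of even degree~\cite{lovasz,pyber,fan,bs}.
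It is also known for graphs of maximum degree at most five~\cite{bp}, for planar graphs~\cite{bbb} and, very recently, for $K_5$-minor-free graphs~\cite{zlh}.
Lin and Yang~\cite{ly} determined $\pn(G)$ for sparse random graphs.

For dense graphs, Glock, K\"uhn and Osthus~\cite{gko} obtained optimal decompositions when $G$ is quasirandom and almost regular.
The work closest to ours is that of Gir\~ao, Granet, K\"uhn and Osthus~\cite{ggko}, who proved that $\pn(G)\le n/2+o(n)$ whenever $G$ has linear minimum degree.
We settle both conjectures for these graphs.

\begin{theorem}\label{main}
For all $\alpha>0$ there exists $n_0\in\mathbb N$ such that every connected graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge\alpha n$ satisfies $\pn(G)\le\lceil n/2\rceil$.
If $G$ is not an odd semi-clique, then $\pn(G)\le\lfloor n/2\rfloor$.
\end{theorem}

The bound $\lfloor n/2\rfloor$ cannot be lowered if $G$ has a vertex of degree $n-1$, or if at most one degree is even. So there are many extremal graphs, with no common structure.

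\subsection{The role of robust components}
K\"uhn, Lo, Osthus and Staden~\cite{klos} showed that a dense regular graph splits into boundedly many well-connected pieces with few edges between them.
This turns the search for a Hamilton cycle into two separate tasks.
One first finds a small system of paths which joins up the pieces and meets their counting constraints, and one then completes this system inside each piece.

We follow the same plan.
A disjoint union of $r$ nontrivial cliques of odd order needs $(n+r)/2$ paths.
So an exact result has to exploit the edges between the pieces, even if there are only $r-1$ of them.
There are two differences from~\cite{klos}.
Our graphs are not regular, so their pieces need not be robust expanders, and we work with a weaker property.
Also, our system of paths has to contain \emph{every} edge between the pieces.

\subsection{Organisation of the paper and sketch proof of Theorem~\ref{main}}
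Section~\ref{sec:tools} collects notation and the results we quote.
In Section~\ref{sec:struct} we partition $G$ into robust components, in each of which any two vertices are joined by many short paths.

Sections~\ref{sec:cover} and~\ref{sec:single} show how to decompose one component into a given number of paths whose initial segments are prescribed.
We split the edges and the paths into boundedly many batches, each with a small reservoir of vertices, and cover all edges of a batch except for some inside its reservoir.
The main difficulty comes from vertices which must lie on almost every path.
If there are few of these, we absorb the remaining edges using the theorem of Lov\'asz.
If there are many, they span an almost complete graph. We then make the remaining graph regular and apply the Hamilton decomposition theorem of K\"uhn and Osthus~\cite{ko}.

In Section~\ref{sec:proof} we construct the initial segments.
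Here we must decide how many paths end in each component, and a wrong choice may make it impossible to cover the edges at a cut vertex.
We read off suitable numbers from a decomposition of an auxiliary graph, provided by a theorem of Pyber~\cite{pyber}.

Several of our devices come from earlier work.
Alternating reservoirs, and paths of length two through exceptional vertices, are used in~\cite{ggko}.
Paths are obtained from a Hamilton decomposition via an extra vertex in~\cite{gko}.
Confining the uncovered edges to a small set is the basic step of iterative absorption (see e.g.~\cite{bklo}).

\section{Notation and tools}\label{sec:tools}

\subsection{Notation}
Graphs are finite and simple, and $|G|$ is the order of $G$.
We write $d_G(v,A)$ for the number of neighbours of $v$ in $A$.
If $A$ is a vertex set and $F$ is a graph, then $G-A$ and $G-F$ are obtained by deleting $A$ and $E(F)$ respectively.
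A \emph{linear forest} is a union of vertex-disjoint paths, and a \emph{cherry} is a path with two edges.
We write $a=b\pm c$ if $|a-b|\le c$.

The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. All constants in such hierarchies lie in $(0,1)$.
Unless we say otherwise, statements which hold with high probability follow from the Chernoff bound and a union bound.
We often use the following consequence of Hall's theorem.
\begin{itemize}
\item[($\dagger$)] A bipartite graph with classes of size $d$ and minimum degree at least $d/2$ has a perfect matching.
\end{itemize}

\subsection{Decomposition results}
The first result is due to Pyber. The case in which all degrees are odd is due to Lov\'asz. In that case, every vertex is an end of exactly one path.

\begin{theorem}[\cite{lovasz,pyber}]\label{pyber}
If the vertices of even degree in $G$ induce a forest, then $\pn(G)\le |G|/2$.
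\end{theorem}

We also need a special case of a theorem of Hilton, and the list colouring theorem of Kahn.

\begin{theorem}[\cite{hilton}]\label{hilton}
If $h\le k$, then every decomposition of $K_h$ into $k$ linear forests extends to a decomposition of $K_{2k+1}$ into $k$ Hamilton cycles, the $i$th cycle containing the $i$th forest.
\end{theorem}

\begin{theorem}[\cite{kahn}]\label{kahn}
Let $1/D\ll\delta\ll\gamma,1/\ell$. Consider an $\ell$-uniform hypergraph in which every vertex lies in at most $D$ edges and every pair of vertices lies in at most $\delta D$ edges.
If every edge has a list of at least $(1+\gamma)D$ colours, then the edges can be coloured from their lists so that intersecting edges get different colours.
\end{theorem}

\subsection{Robust expanders}
A graph on $N$ vertices is a \emph{robust $(\nu,\tau)$-expander} if, for each vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ neighbours in $S$.
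For digraphs, replacing `neighbours' by `inneighbours' defines a \emph{robust $(\nu,\tau)$-outexpander}.

\begin{theorem}[{\cite[Corollary 6.9]{klos}}]\label{hamlink}
Let $1/N\ll\nu\ll\tau\ll\eta$ and $1\le p\le\nu^4N$. Let $J$ be a robust $(\nu,\tau)$-expander on $N$ vertices with $\delta(J)\ge\eta N$.
Then any $p$ disjoint pairs of vertices can be joined by vertex-disjoint paths which together cover $V(J)$.
\end{theorem}

\begin{theorem}[\cite{ko}]\label{hamdec}
Let $1/N\ll\nu\ll\tau\ll\eta$. Every regular robust $(\nu,\tau)$-outexpander on $N$ vertices with outdegree at least $\eta N$ decomposes into directed Hamilton cycles.
\end{theorem}

All our robust expanders arise as follows.

\begin{proposition}\label{expand}
Let $1/N\ll\nu\ll\tau,\eta$.
\begin{itemize}
\item[(i)] Let $|J|=N$ and $\delta(J)\ge0.9N$. Keep each edge of $J$ with probability $\eta$ and orient it at random, all independently. With high probability the result is a robust $(\nu,\tau)$-outexpander, and so its underlying graph is a robust $(\nu,\tau)$-expander.
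\item[(ii)] Take a robust $(\nu,\tau)$-(out)expander on $N$ vertices. Add or delete at most $\nu N/10$ vertices, and delete at most $\nu N/10$ edges at each vertex. The result is a robust $(\nu/2,2\tau)$-(out)expander.
\end{itemize}
\end{proposition}

\begin{proof}
Part (ii) is immediate from the definition.
For (i), consider sets $S,S'$ of size at least $\tau N/2$ with $|S|+|S'|\ge0.9N$.
Every vertex of the smaller set has at least $N/3$ neighbours in the larger, so at least $\tau N^2/12$ edges join them.
With high probability, more than $\nu N^2$ edges are kept and directed from $S$ to $S'$, for all such pairs.
If $S$ failed to expand, then the set $S'$ of vertices with fewer than $\nu N$ inneighbours in $S$ would contradict this.
\end{proof}

\section{Robust partitions of dense graphs}\label{sec:struct}

\subsection{The partition}
We call a graph $H$ on $m$ vertices \emph{$\mu$-linked} if, for all distinct $x,y\in V(H)$, there is an integer $1\le h\le1/\mu$ such that at least $\mu m^h$ paths from $x$ to $y$ have exactly $h$ inner vertices.
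This implies $\delta(H)\ge\mu m$.
Linked graphs will be our robust components.
As in~\cite{klos}, we find them by splitting along sparse cuts and then moving each vertex to the part where it has most neighbours.

\begin{theorem}\label{structure}
For all $\alpha>0$ and every non-decreasing $f:(0,1)\to(0,1)$ there exists $n_0$ with the following property.
If $|G|=n\ge n_0$ and $\delta(G)\ge\alpha n$, then there are $\rho,\mu$ with $1/n\le f(\rho)$ and $\rho\le f(\mu)$, and a partition $V_1,\dots,V_r$ of $V(G)$, such that
\begin{itemize}
\item[(P1)] $|V_i|\ge\mu n$ and $G[V_i]$ is $\mu$-linked for all $i$;
\item[(P2)] at most $\rho n^2$ edges join different parts.
\end{itemize}
\end{theorem}

\begin{proof}
Let $a:=\alpha^2/8$ and $s:=\lfloor2/\alpha\rfloor$, and choose $1/n_0\ll\rho_1\ll\dots\ll\rho_{s+1}\ll\alpha$.
Call a partition into $r\le s+1$ parts \emph{sparse} if all parts have size at least $an$ and at most $\rho_rn^2$ edges join different parts.
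Each part of a sparse partition has a vertex with at most $\rho_rn/a$ neighbours in other parts, and so has size at least $\alpha n/2$. Hence $r\le s$.

The trivial partition is sparse. Choose a sparse partition with $r$ maximal and, subject to this, with fewest edges between parts.
Moving one vertex cannot reduce this number, so $\delta(G[V_i])\ge\alpha n/r\ge4an$.
Let $\nu:=\rho_{r+1}/2$. As $r$ is maximal, whenever $V_i$ is split into two sets of size at least $an$, at least $\nu n^2$ edges join them.

Let $h_0:=\lceil2/\nu\rceil$ and $c:=\nu/(2h_0)$, and fix distinct $x,y\in V_i$.
Call $v$ \emph{$g$-reachable} if $G[V_i]$ has at least $(cn)^{g-1}$ walks of length $g$ from $x$ to $v$.
Let $A_h$ consist of the vertices which are $g$-reachable for some $1\le g\le h$. Then $|A_1|\ge4an$.
For $h\le h_0$, a vertex with at least $\nu n/2$ neighbours in $A_h$ is $(g+1)$-reachable for some $1\le g\le h$.
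So $|A_{h+1}|\ge|A_h|+\nu n/2$ as long as $|V_i\setminus A_h|\ge an$.
Thus $|V_i\setminus A_{h_0}|<an$, and $y$ has at least $3an$ neighbours in $A_{h_0}$.

Therefore, for some $1\le h\le h_0$, at least $(cn)^h$ walks from $x$ to $y$ have $h$ inner vertices. All but $O(n^{h-1})$ of them are paths.
We take $\mu:=c^{h_0}/2$ and $\rho:=\rho_r$. Since $\mu$ depends only on $\rho_{r+1}$, we may assume that $\rho\le f(\mu)$.
\end{proof}

\subsection{Properties of linked graphs}
Linkedness survives small deletions and random sampling.

\begin{proposition}\label{inherit}
Let $1/m\ll\mu,p$ and let $H$ be a $\mu$-linked graph on $m$ vertices.
\begin{itemize}
\item[(i)] Deleting at most $\mu^2m/6$ vertices, and at most $\mu^2m/6$ edges at each vertex, leaves a $\mu/2$-linked graph.
\item[(ii)] Keep each vertex and each edge independently, with probabilities which are all at least $p$. With high probability the resulting graph is $\mu p^{3/\mu}/2$-linked.
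\end{itemize}
\end{proposition}

\begin{proof}
Fix $x,y$ and the corresponding $h$. In (i), at most $(2h+1)\mu^2m^h/6\le\mu m^h/2$ paths are destroyed.
In (ii), the edges and inner vertices of a given path are kept with probability at least $p^{2h+1}$.
An inner vertex, or an edge at $x$ or $y$, lies on $O(m^{h-1})$ of the paths, and any other edge lies on $O(m^{h-2})$ of them.
By the bounded differences inequality, the required bound fails with probability $e^{-\Omega(m)}$.
\end{proof}

The next lemma lets us join up many small linear forests at once.

\begin{lemma}\label{link}
Let $1/m\ll\eps\ll\mu$ and let $H$ be $\mu$-linked with $\mu m\le|H|\le m$.
For each of at most $m$ indices $c$, let $A_c$ be a set of at most $\eps m$ vertices, with a list of at most $\eps m$ pairs of distinct vertices of $A_c$.
Suppose that each vertex occurs in at most $\eps m$ pairs altogether.
Then the pairs can be joined by edge-disjoint paths, each with between $1$ and $2/\mu$ inner vertices, so that
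\begin{itemize}
\item[(i)] the interiors of the paths with index $c$ are disjoint from each other and from $A_c$;
\item[(ii)] the union of all the paths has maximum degree at most $3\sqrt\eps m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the paths one at a time. Forbid a vertex as an inner vertex once it has played this role $\sqrt\eps m$ times. This ensures (ii) and forbids at most $2\sqrt\eps m/\mu$ vertices.
Condition (i) forbids at most $3\eps m/\mu$ more.
So Proposition~\ref{inherit}(i) provides the next path.
\end{proof}

\begin{corollary}\label{parity}
Let $1/m\ll\eps,\mu,1/T$. Let $H_1,\dots,H_T$ be edge-disjoint $\mu$-linked graphs on a common set of between $m/2$ and $m$ vertices.
Let $O_1,\dots,O_T$ be vertex sets of even size, with every vertex in an even number of them.
Then we can move at most $\eps m$ edges at each vertex between the $H_j$ so that, for each $j$, the degrees in $H_j$ change parity exactly on $O_j$.
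\end{corollary}

\begin{proof}
For each $j<T$, split $O_j$ into pairs and join them in $H_j$ by Lemma~\ref{link}, with one index for each pair and a sufficiently small constant in place of $\eps$. Move these paths to $H_T$.
\end{proof}

\section{How to cover all edges outside a reservoir}\label{sec:cover}

\subsection{Definitions and the main statement}
A \emph{scheme} in a graph $H$ is a set of $k$ \emph{colours}, where each colour $c$ has a \emph{start} $s_c\in V(H)$, a \emph{target} $s'_c\in V(H)\setminus\{s_c\}$ and a \emph{blocked set} $B_c\subseteq V(H)\setminus\{s_c,s_c'\}$.
Starts and targets are called \emph{terminals}.
A path \emph{serves} $c$ if it joins $s_c$ to $s_c'$ and avoids $B_c$. It \emph{omits} $v$ if $v$ lies neither on it nor in $B_c$.
Given $m$, the scheme is \emph{$\eps$-bounded} if $k\le m$, all $|B_c|\le\eps m$, and every vertex is blocked in at most $\eps m$ colours and is a terminal of at most $\eps m$ colours.

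Let $\cp_c(v)$ be $0$ if $v\in B_c$, be $1$ if $v$ is a terminal of $c$, and be $2$ otherwise.
The \emph{slack} $\slk(v)$ is defined by
\begin{equation}\label{slack}
d_H(v)=\sum_c\cp_c(v)-2\slk(v).
\end{equation}
If edge-disjoint paths serve all the colours and cover all edges at $v$, then exactly $\slk(v)$ of them omit $v$.
We therefore call the scheme \emph{feasible} if every slack is a non-negative integer.

We will often fix an initial or final segment of the path for $c$, delete its edges, move the terminal to its other end and block its remaining vertices.
This lowers $\cp_c(v)$ and $d_H(v)$ by the same amount, so it does not change any slack.

In the following lemma $Z$ is the reservoir, and the vertices of $X$ may have no slack at all.

\begin{lemma}\label{cover}
Let $1/m\ll\eps\ll\gamma\ll\sigma,\beta$ and $\beta\ll\mu$.
Let $H$ be a graph on $m$ vertices with an $\eps$-bounded scheme and a vertex partition $X,Y,Z$ such that
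\begin{itemize}
\item[(C1)] $|Z|\ge\mu m$ and $H[Z]$ is $\mu$-linked;
\item[(C2)] $|X|\le\beta m$, and each $x\in X$ has $d(x,Z)\ge\mu m$ and integer slack $\slk(x)\ge0$;
\item[(C3)] $\Delta(H[Y,Z])\le\gamma m$, and each $y\in Y$ has $d(y,Z)\ge\gamma^2m$ and integer slack $\slk(y)\ge\sigma m$.
\end{itemize}
Then the colours can be served by edge-disjoint paths which cover all edges outside $H[Z]$.
Moreover, each path contains an edge of $H[Z]$ and at most $\sqrt\beta m$ vertices of $Z$.
\end{lemma}

\subsection{Linear forests with few components}
We first decompose the graph outside the reservoir.

\begin{lemma}\label{forests}
Let $1/m\ll\eps\ll\gamma$ and $k\le m$. Let $J$ be a graph with $|J|\le m$ and $\Delta(J)\le2k-\gamma m$.
Let $A_1,\dots,A_k$ be sets, with each vertex of $J$ in at most $\eps m$ of them.
Then $J$ decomposes into linear forests $F_1,\dots,F_k$ without isolated vertices such that $F_c$ avoids $A_c$ and has at most $\gamma m$ components, and each vertex has degree one in at most $\gamma m$ of the $F_c$.
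\end{lemma}

\begin{proof}
Choose $\ell$ with $\eps\ll1/\ell\ll\gamma$. We begin by splitting $J$ into short paths, called \emph{pieces}.

Take a maximal family of edge-disjoint cycles of length $2\ell$ such that no pair of vertices lies on more than $\lfloor\sqrt m\rfloor$ of them.
Only $O(m^{3/2})$ pairs attain this bound, and only $o(m^{2\ell})$ cycles of length $2\ell$ contain such a pair.
A graph with $\eps^2m^2$ edges on at most $m$ vertices has $\Omega(m^{2\ell})$ cycles of this length. So fewer than $\eps^2m^2$ edges are uncovered.
Split each cycle of the family into two pieces: a random edge and the remaining path.

Let $Q$ be the set of vertices with at least $\eps m$ uncovered edges, so $|Q|\le2\eps m$.
For each $v\in Q$, group all but at most one of the uncovered edges from $v$ to $V(J)\setminus Q$ into cherries.
These cherries, and the remaining single edges, are also pieces. Each vertex is an end of at most $3\eps m$ of them.

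Every pair of vertices now lies in at most $4\eps m$ pieces. With high probability, every vertex is an end of at most $3m/\ell$ pieces.
So there are at most $2m^2/\ell$ pieces, and each vertex lies in at most $D:=k-\gamma m/3$ of them. Note that $\gamma m/6\le D\le m$.

Give each piece one of $\lfloor\gamma m\rfloor$ labels at random.
With high probability each label occurs on at most $3m/(\gamma\ell)\le D$ pieces, and on at most $\sqrt m$ pieces through any one vertex.
Form a $(2\ell+2)$-uniform hypergraph with one edge for each piece, consisting of its vertices, its label and some private dummy vertices.
The list of a piece consists of those $c$ for which it avoids $A_c$. This has size at least $k-2\ell\eps m\ge(1+\gamma/4)D$.
Apply Theorem~\ref{kahn} and let $F_c$ be the union of the pieces with colour $c$. These pieces are vertex-disjoint and have distinct labels.
\end{proof}

\subsection{Proof of Lemma~\ref{cover}}
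Every vertex outside $Z$ has degree at most $2k$ and at least $\gamma^2m$ neighbours in $Z$.
Apply Lemma~\ref{forests} to $H-Z$, with $A_c:=B_c\cup\{s_c,s'_c\}$ and with $2\eps,\gamma^3$ in place of $\eps,\gamma$.
Add $s_c$ and $s'_c$ to $F_c$ as isolated vertices.
Call $v\notin Z$ \emph{loose} in $c$ if it is a terminal of $c$ or has degree one in $F_c$.
Each colour has at most $3\gamma^3m$ loose vertices, and each vertex is loose in at most $2\gamma^3m$ colours.

A vertex is \emph{new} for $c$ if it does not lie in $B_c$ or in the current forest $F_c$.
We will add all edges between $X\cup Y$ and $Z$ to the forests: one edge at each loose vertex, and the others in cherries whose centre is a new vertex outside $Z$.
The end in $Z$ of an added edge will always be new for its colour.
By~\eqref{slack} the following holds throughout.
\begin{itemize}
\item[($*$)] Apart from one edge for each colour in which $v\notin Z$ is loose, the number of edges at $v$ still to be added is an even number $2u$, and $v$ is new for exactly $u+\slk(v)$ colours.
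\end{itemize}

First add an edge at each loose vertex $y\in Y$. This can be done greedily since $d(y,Z)\ge\gamma^2m$.

Next group the remaining edges at each $y\in Y$ into cherries $zyz'$.
Add these in turn, each to a colour for which $y,z,z'$ are new and which has so far received fewer than $\sqrt\gamma m$ cherries.
By ($*$), $y$ is new for at least $\sigma m$ colours. Each of $z,z'$ rules out at most $2\gamma m$ of these, and at most $\sqrt\gamma m$ colours are full. So a suitable colour exists.

Now consider each $x\in X$ in turn, with $u$ as in ($*$).
Create one slot for each colour in which $x$ is loose, and two slots for each of $u$ colours for which $x$ is new.
There are $d(x,Z)\ge\mu m$ slots.
For each colour, at most $3\beta m$ vertices of $Z$ are not new, and each vertex of $Z$ fails to be new for at most $2\beta m$ colours.
So by ($\dagger$) we can match the edges from $x$ to $Z$ with the slots.

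Each $F_c$ is now a linear forest with at most $3\beta m$ vertices in $Z$. Its terminals are ends of different components, and all its other ends lie in $Z$.
Order its components, beginning with that of $s_c$ and ending with that of $s'_c$.
Lemma~\ref{link}, applied to $H[Z]$ with $3\beta$ in place of $\eps$, joins consecutive components while avoiding $B_c$. This gives the required paths.
\hfill$\square$

\section{How to decompose a robust component}\label{sec:single}

\subsection{Definitions and the main statement}
A set $\cC_0$ of colours is \emph{free} if their blocked sets are empty, their targets are distinct, and none of these targets is the start of a colour in $\cC_0$.
A \emph{$\cC_0$-solution} is a decomposition of $H$ into paths, one for each colour, which serve their colours after a suitable permutation of the targets of $\cC_0$.

\begin{lemma}\label{complete}
Let $1/m\ll\eps\ll\theta,\mu$. Let $H$ be a $\mu$-linked graph on $m$ vertices with a feasible $\eps$-bounded scheme of at least $(m-1)/2$ colours.
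If $\cC_0$ is a free set of at least $\theta m$ colours with distinct starts, then there is a $\cC_0$-solution.
\end{lemma}

We treat separately the cases in which few or many vertices have small slack.

\subsection{Few vertices of small slack}
The following consequence of the theorem of Lov\'asz will absorb the edges left in a reservoir.

\begin{proposition}\label{absorb}
Let $L$ be a graph on $Z$ with all degrees even. Then there are a permutation $\pi$ of $Z$ and a decomposition of $L$ into paths $P_z$, $z\in Z$, such that $P_z$ joins $z$ to $\pi(z)$. (Here $P_z$ is trivial if $\pi(z)=z$.)
\end{proposition}

\begin{proof}
Attach a pendant edge to each vertex, apply Theorem~\ref{pyber}, and remove the pendant edges.
Every vertex is an end of either none or exactly two of the resulting nontrivial paths.
So we can direct these paths so that each vertex of the latter kind is the first vertex of one path and the last vertex of another.
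\end{proof}

\begin{lemma}\label{few}
Let $1/m\ll\eps\ll\s\sigma\ll\beta\ll\sigma'\ll\beta'\ll\theta,\mu$.
Let $H$ be a $\mu$-linked graph on $m$ vertices with a feasible $\eps$-bounded scheme and a free set $\cC_0$ of at least $\theta m$ colours.
Suppose that $X:=\{v:\slk(v)<\sigma m\}$ and $X':=\{v:\slk(v)<\sigma'm\}$ satisfy $|X|\le\beta m$ and $|X'|\le\beta'm$.
Then there is a $\cC_0$-solution.
\end{lemma}

\begin{proof}
Let $V:=V(H)$. Choose constants with $\eps\ll\gamma\ll\sigma$ and $\beta\ll\mu'\ll\zeta\ll1/T\ll\sigma'$, where $T\in\mathbb N$.

\stage{Step 1}{Reservoirs and absorbing colours.}
Pick $\lceil2T\zeta m\rceil$ colours of $\cC_0$ with targets outside $X'$, and let $A$ be the set of their terminals.
Choose disjoint sets $Z_1,\dots,Z_T$ by placing each vertex of $V\setminus(X'\cup A)$ in each $Z_j$ with probability $\zeta$. Let $Z$ be their union.
Using Proposition~\ref{inherit}, we may assume that $|Z|\le2T\zeta m$, that each $H[Z_j]$ is $2\mu'$-linked, and that $d(v,Z_j)\ge2\mu'm$ for all $v$ and $j$.

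Give each $z\in Z$ its own picked colour, with terminals $s_z,s'_z$, and its own neighbour $z^*\notin X'\cup A\cup Z$.
By Lemma~\ref{link} with a single index, there are vertex-disjoint paths $Q'_z$ from $z$ to $s'_z$ whose interiors avoid $X'\cup A\cup Z$ and all the vertices $z^*$.
A second application, with one index for each $z$ and $2\beta'$ in place of $\eps$, gives edge-disjoint paths from $s_z$ to $z^*$ which each contain all of $X'$ and avoid all the paths $Q'_y$, $y\in Z$.
Appending $z^*z$ gives a path $Q_z$.

Delete the edges of all $Q_z$ and $Q'_z$, and set aside these $|Z|$ colours.
Slacks in $X'$ are unchanged, and all other slacks are still integers and are at least $\sigma'm/2$.
We have deleted no edge inside $Z$, at most one edge from any vertex to $Z$, and at most $2|Z|$ edges at any vertex.

\stage{Step 2}{Splitting into batches.}
Split the remaining colours into $T$ classes as equally as possible.
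Split the remaining edges into graphs $H_1,\dots,H_T$ on $V$ as follows.
Edges inside $Z_j$, and edges between $X$ and $Z_j$, go to $H_j$.
Every other edge independently goes to $H_j$ with probability proportional to $\gamma$ if it meets $Z_j$, and to $1$ otherwise.
Write $\slk_j$ for slack in $H_j$ with respect to the $j$th class, so $\sum_j\slk_j=\slk$.
With high probability the following hold for all $j$.
\begin{itemize}
\item[(a)] $H_j-X'$ is $\mu''$-linked, where $\mu''>0$ depends only on $\gamma,T,\mu$.
\item[(b)] For $Y_j:=V\setminus(X\cup Z_j)$ we have $\Delta(H_j[Y_j,Z_j])\le\gamma m/2$, and $d_{H_j}(y,Z_j)\ge2\gamma^2m$ for all $y\in Y_j$.
\item[(c)] $\slk_j(v)\ge\sigma'm/(3T)$ for all $v\notin X'\cup Z_j$.
\item[(d)] Each $x\in X'$ has $\slk_j(x)=\slk(x)/T\pm2T\zeta m$ and at least $\mu m/(2T)$ neighbours in $H_j$ outside $X'\cup Z$.
\end{itemize}
Here (a) follows from Proposition~\ref{inherit}, since each edge of $H-X'$ which is not inside a reservoir goes to $H_j$ with probability at least $\gamma/T$.
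For (c), note that each edge at $v$ goes to $H_j$ with probability at most $1/(T-2)$.

For each $x\in X'$ and $j<T$, move edges from $x$ to $V\setminus(X'\cup Z)$ between $H_j$ and $H_T$ until $\slk_j(x)=\lfloor\slk(x)/T\rfloor$.
Then $\slk_T(x)$ is an integer which is at least as large.
This takes at most $\zeta^{2/3}m$ moves for each $x$.
By (d), we can greedily ensure that each vertex outside $X'$ is involved in at most $\lceil\zeta^{1/3}m\rceil$ moves.

Let $O_j$ be the set of vertices for which $\slk_j$ is not an integer. These sets avoid $X'$ and have even size by~\eqref{slack}, and each vertex lies in an even number of them.
So Corollary~\ref{parity}, applied to the graphs $H_j-X'$, makes all the $\slk_j$ integers.

\stage{Step 3}{Covering and absorbing.}
Now $H_j,X,Y_j,Z_j$ satisfy (C1)--(C3) with $\sigma/(2T),\mu'$ in place of $\sigma,\mu$.
Apply Lemma~\ref{cover} for each $j$.
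The uncovered edges all lie inside $Z$, and they form a graph with even degrees because all slacks are integers.
Apply Proposition~\ref{absorb} to this graph.
For each $z\in Z$, the concatenation $Q_zP_zQ'_{\pi(z)}$ is a path from $s_z$ to $s'_{\pi(z)}$. These paths complete the solution.
\end{proof}

\subsection{Many vertices of small slack}
The additional set $W$ in the next lemma is needed only for Conjecture~\ref{strong}.

\begin{lemma}\label{many}
Let $1/m\ll\eps\ll\kappa\ll\sigma,\mu$ and $k_0:=\lfloor\kappa m\rfloor$.
Let $H$ be a graph with a vertex partition $V,W$, where $|V|=m$ and $H[V]$ is $\mu$-linked.
Consider an $\eps$-bounded scheme on $V$ in which the slack of each $v\in V$, computed from $d_H(v)$, is a non-negative integer.
Suppose that $U\subseteq V$ and that
\begin{itemize}
\item[(M1)] $\delta(H[U])\ge0.99|U|$, and $d(v,U)\ge\sigma m$ for all $v\in V$;
\item[(M2)] $\slk(v)\ge\sigma m$ for all $v\in V\setminus U$;
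\item[(M3)] $\cC_0$ is a free set of $k_0$ colours whose terminals are distinct and lie in $U$;
\item[(M4)] $|W|\le\eps m$, and each $w\in W$ has exactly $2k_0$ neighbours, all in $U$.
\end{itemize}
Then $H$ has a $\cC_0$-solution in which only the paths for $\cC_0$ meet $W$.
\end{lemma}

\begin{proof}
Choose constants with $\eps\ll\gamma\ll\lambda\ll1/q\ll\nu\ll\tau\ll\eta\ll\kappa$, where $q$ is prime.
Let $T:=q^2+q$, and let $k_1$ be the number of colours outside $\cC_0$.
For $x\in U$ put $f(x):=\sum_{c\in\cC_0}\cp_c(x)\in\{2k_0-1,2k_0\}$. Note that $|U|\ge\sigma m$.

\stage{Step 1}{Reserving edges.}
Apply Proposition~\ref{expand}(i) to $H[U]$ to obtain a robust $(\nu,\tau)$-outexpander $R$ on $U$.
We may assume that each vertex meets at most $2\eta m$ edges of $R$, and that its in- and outdegree differ by at most $m^{2/3}$.

We claim that there is a graph $F\subseteq H[U]-R$ such that the union $D$ of $F$, $R$ and the edges at $W$ satisfies, for all $x\in U$,
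\begin{equation}\label{tune}
d_D(x)\equiv f(x)\pmod2,\qquad d_D(x)+\eta\,d_{H-D}(x,U)=2k_0+2k_1/q+\lambda m\pm1.
\end{equation}
Since $d_{H-D}(x,U)=d_H(x,U\cup W)-d_D(x)$, it suffices to give $F$ certain prescribed degrees. These lie between $1.9\kappa m$ and $2.1\kappa m$ and have even sum.
Take a largest $F$ in which no prescribed degree is exceeded.
If the claim fails, then there are two deficient vertices $x,y$, where we allow $x=y$ if its deficiency is at least two.
At least $0.95|U|$ vertices are adjacent to both $x$ and $y$ in $H[U]-R-F$. None of these is deficient, so they span an edge $ab$ of $F$.
Replacing $ab$ by $xa$ and $yb$ gives a larger graph, a contradiction.

\stage{Step 2}{Splitting into batches.}
Assign to each vertex of $U$ an independent uniformly random point of $\mathbb F_q^2$.
For each of the $T$ lines $j$, let $Z_j$ be the set of vertices whose point lies on $j$.
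Split the colours outside $\cC_0$ as equally as possible into $T$ classes, one for each line.

Split $H-D$ into graphs $H_j$ on $V$ as follows, treating the edges independently.
With probability $\eta$, an edge inside $U$ is assigned to a uniformly random $j$ for which $Z_j$ contains both its ends. Let $\Gamma$ be the graph of these edges.
Every other edge goes to $H_j$ with probability proportional to $1$, $\gamma$ or $0$, according to whether it has $0$, $1$ or $2$ ends in $Z_j$.
Let $\Gamma_j:=H_j[Z_j]$, and define $\slk_j$ as in the proof of Lemma~\ref{few}.
By Propositions~\ref{expand} and~\ref{inherit}, with high probability the following hold for all $j$.
\begin{itemize}
\item[(a)] $|Z_j|\ge\sigma m/(2q)$, and $d_F(x,Z_j)\ge\kappa m/q$ for all $x\in U$.
\item[(b)] Each $J\in\{\Gamma,\Gamma_j\}$ is a robust $(\nu,\tau)$-expander in which any two vertices have at least $\eta^2|J|/2$ common neighbours. In particular, $J$ is $\eta^2/2$-linked.
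\item[(c)] $H_j$ is $\mu'$-linked, where $\mu'>0$ depends only on $\gamma,T,\mu$.
\item[(d)] $\Delta(H_j[V\setminus Z_j,Z_j])\le\gamma m/2$, and $d_{H_j}(v,Z_j)\ge2\gamma^2m$ for all $v\in V\setminus Z_j$.
\item[(e)] For each $v\in V$, the numbers $\slk_j(v)$ with $v\notin Z_j$ differ by at most $4\eps m$.
\item[(f)] Each $x\in U$ satisfies $\sum_{j:x\in Z_j}\slk_j(x)=k_1/q-\eta\,d_{H-D}(x,U)/2\pm\gamma m$.
\end{itemize}
For (b) we ignore those edges of $\Gamma_j$ whose ends have the same point.
To see (e), condition on the point of $v$ if $v\in U$. The edges at $v$ are then assigned independently.
Each of them is equally likely to go to any $j$ with $v\notin Z_j$, since affine maps act transitively on all lines, and those fixing a point act transitively on the lines which miss it.
For (f), note that $x$ lies in $q+1=T/q$ of the $Z_j$, and that an edge at $x$ outside $\Gamma$ goes to one of these batches with probability at most $\gamma$.

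By~\eqref{slack}, the sum $\sum_j\slk_j(v)$ equals $\slk(v)-k_0$ if $v\notin U$, and $\slk(v)+(d_D(v)-f(v))/2$ if $v\in U$.
These are integers. So we can use Corollary~\ref{parity} as before to make all the $\slk_j$ integers.
By (f) and~\eqref{tune}, each $x\in U$ then satisfies
\begin{equation}\label{gx}
\sum_{j:x\notin Z_j}\slk_j(x)=\slk(x)+g(x)\quad\text{for an integer $g(x)$ with }\lambda m/3\le g(x)\le\lambda m.
\end{equation}
Together with (e) and (M2), this gives $\slk_j(v)\ge\lambda m/(4T)$ whenever $v\in V\setminus Z_j$.

Apply Lemma~\ref{cover} to each $H_j$, with $X=\emptyset$ and with $Z_j,\lambda/(4T),\lambda,1/q^2$ in place of $Z,\sigma,\beta,\mu$.
We obtain paths $P_c$ for $c\notin\cC_0$ which cover all edges outside $H[U\cup W]$.
Our next aim is to arrange that each $x\in U$ is omitted exactly $\slk(x)$ times.

\stage{Step 3}{Inserting omitted vertices.}
By~\eqref{gx}, each $x\in U$ is omitted by $\slk(x)+g(x)$ paths from classes $j$ with $x\notin Z_j$. Let $x$ choose $g(x)$ of their colours, and let $I_c$ be the set of vertices which choose $c$.
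Call $c$ \emph{heavy} if $|I_c|>\sqrt\lambda m$. There are at most $\sqrt\lambda m$ heavy colours.

Consider in turn each colour $c\notin\cC_0$ which is not heavy, and let $j$ be its class.
For each $x\in I_c$ choose two unused edges of $F$ from $x$ to $Z_j\setminus(B_c\cup V(P_c))$, so that they form vertex-disjoint cherries.
We stop using a vertex as a leaf once it has been a leaf $\sqrt\lambda m$ times, which excludes at most $2\sqrt\lambda m$ vertices.
Then only $O(\sqrt\lambda m)$ edges from $x$ to $Z_j$ are unavailable at any time, so the cherries exist by (a).

Remove from $P_c$ an edge $ab$ inside $Z_j$; this edge counts as unused again.
Each vertex loses at most $2\lceil k_1/T\rceil+\eps m\le3m/q^2$ edges of $\Gamma_j$ in Steps 2 and 3.
So by (a), (b) and Proposition~\ref{expand}(ii), we may apply Theorem~\ref{hamlink} to the unused part of $\Gamma_j$ on $(Z_j\setminus(B_c\cup V(P_c)))\cup\{a,b\}$.
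This joins $a$ to $b$ through all the cherries.
The new path serves $c$, and it has gained exactly the vertices of $I_c$ and the previously omitted vertices of $Z_j$.

\stage{Step 4}{Heavy colours.}
In this step we construct $O(\lambda^{1/4}m)$ further paths, using Theorem~\ref{hamlink} on the unused edges of $\Gamma$ and those at $W$.
Each time, we first delete $O(\lambda^{1/4}m)$ vertices of $U\cup W$.
The theorem applies by (b), (M4) and Proposition~\ref{expand}(ii), since each vertex loses at most $3m/q$ edges of $\Gamma$ altogether.

Let $c$ be heavy, and let $a,b$ be the first and last vertices of $P_c$ in $U$.
Replace the subpath between them by a path from $a$ to $b$ with vertex set $U\setminus B_c$.
Cut the old subpath into at most $2\lambda^{-1/4}$ nontrivial paths, each with both ends in $U$ and at most $\lambda^{1/4}m$ vertices in $U$.
Give each of these its own colour from $\cC_0$ whose terminals it avoids, and extend it to a path which serves that colour and contains $U\cup W$.

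After all heavy colours have been treated, each $x\in U$ is omitted $\slk(x)-g'(x)$ times, where $0\le g'(x)\le\sqrt\lambda m$.
Take $\lceil\lambda^{1/4}m\rceil$ more colours from $\cC_0$. Assign each $x$ to $g'(x)$ of them of which it is not a terminal.
A greedy choice assigns at most $3\lambda^{1/4}m$ vertices to each colour.
Serve each of these colours by a path whose vertex set is $U\cup W$ without the assigned vertices.
Now every $x\in U$ is omitted exactly $\slk(x)$ times.

\stage{Step 5}{The Hamilton decomposition.}
Let $\cC_1\subseteq\cC_0$ be the set of colours not yet served, so $k_2:=|\cC_1|\ge\kappa m/2$.
The unused edges form a graph $L$ on $U\cup W$ which contains $R$.
By~\eqref{slack} and (M4), the terminals of $\cC_1$ have degree $2k_2-1$ in $L$, and all other vertices have degree $2k_2$.

We extend the orientation of $R$ to $L$ so that outdegree minus indegree is $1$ at the starts of $\cC_1$, is $-1$ at its targets, and is $0$ elsewhere.
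In $R$ these values are wrong by at most $m^{2/3}+1$ at each vertex.
The unused part of $\Gamma$ is $\eta^2/4$-linked, so Lemma~\ref{link} provides edge-disjoint paths in it which, suitably directed, correct all the errors.
The remaining edges form a graph with even degrees, and we orient them along cycles.

Add a vertex with edges to all starts of $\cC_1$ and from all its targets.
The result is a $k_2$-regular robust $(\nu/2,2\tau)$-outexpander, so it decomposes into Hamilton cycles by Theorem~\ref{hamdec}.
Deleting the extra vertex turns these into paths which match the starts of $\cC_1$ to its targets.
\end{proof}

\subsection{Proof of Lemma~\ref{complete}}
Choose $\eps\ll\kappa\ll\sigma_1\ll\beta_1\ll\sigma_2\ll\beta_2\ll\theta,\mu$.
By Lemma~\ref{few} we may assume that, for some $(\sigma,\beta)\in\{(\sigma_1,\beta_1),(\sigma_2,\beta_2)\}$, the set $X:=\{v:\slk(v)<\sigma m\}$ has size at least $\beta m$.
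There are at least $(m-1)/2$ colours, so each $x\in X$ has degree at least $(1-3\sigma)m$.
Call $v$ \emph{good} if $d(v,X)\ge0.995|X|$. All vertices of $X$ are good, and at most $600\sigma m$ vertices are not.

Choose $\lfloor\kappa m\rfloor$ colours of $\cC_0$ with good terminals.
Let $U$ consist of $X$, these terminals, and a random set containing each good vertex with probability $\sqrt\sigma$.
With high probability $|U\setminus X|\le2\sqrt\sigma m$, and every vertex has at least $\sqrt\sigma\mu m/2\ge\sigma m$ neighbours in $U$.
Then (M1)--(M3) hold, and we apply Lemma~\ref{many} with $W=\emptyset$.
\hfill$\square$

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

In this section $t(v)$ denotes the number of paths which are to end at $v$.
We form colours by pairing up these ends.
A multiset of size $2h$ can be split into pairs of distinct elements whenever no element occurs more than $h$ times.

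\subsection{Graphs with one robust component}
When $k\ge n/2$, the next lemma follows at once from Lemma~\ref{complete}. Most of its proof concerns the case $n=2k+1$, where many paths may have to end at the same vertex.

\begin{lemma}\label{one}
Let $1/n\ll\mu$ and let $G$ be a $\mu$-linked graph on $n$ vertices.
If $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and $e(G)\le k(n-1)$, then $\pn(G)\le k$.
\end{lemma}

\begin{proof}
Choose $1/n\ll\eps\ll\kappa\ll\theta\ll\mu$.
Let $\bar d(v):=2k-d(v)$. Then $v$ has at most $\bar d(v)$ non-neighbours, and $\sum_v\bar d(v)\ge2k$. Let $J:=\{v:\bar d(v)>0\}$.

Suppose first that $|J|<n/5$. Then $n=2k+1$, and the complement of $G$ has at least $k$ edges, all inside $J$.
Attaching pendant edges to its even vertices in $J$ and applying Theorem~\ref{pyber} decomposes it into at most $|J|$ paths.
Cut these into exactly $k$ nontrivial paths $Q_1,\dots,Q_k$.
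Starting from these $k$ forests, add each edge of $G[J]$ to a forest which so far contains neither of its ends. This is possible since $2|J|<k$.
By Theorem~\ref{hilton}, the forests extend to a Hamilton decomposition of $K_n$. Deleting $E(Q_c)$ from the $c$th cycle gives $k$ paths which decompose $G$.

So assume that $|J|\ge n/5$. Let $u(v):=\min\{d(v),\bar d(v)\}$. We claim that $\sum_vu(v)\ge2k$.
If $2k\ge n$, this holds since the sum is even and all its terms are positive.
If $2k=n-1$, then either $u=\bar d$, or some $v$ has $u(v)=d(v)$ and each of its $2k-d(v)$ non-neighbours contributes at least one.

Hence there is a function $t$ with $0\le t\le u$, $t\equiv d\pmod2$ and $\sum_vt(v)=2k$. Choose one which minimises $\sum_vt(v)^2$. Then
\begin{equation}\label{level}
t(v)=u(v)\quad\text{whenever}\quad t(v)<\max t-2.
\end{equation}
In particular, either $t\le2$ or $t$ is positive on $J$. So $t$ is positive on at least $n/5$ vertices.

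\stage{Case 1}{$\max t\le n^{2/3}+2$.}
Pair up the ends to form $k$ colours with empty blocked sets, so that $\lceil\theta n\rceil$ of them have distinct terminals.
This scheme is feasible, and Lemma~\ref{complete} applies.

\stage{Case 2}{$\max t>n^{2/3}+2$.}
Let $W:=\{v:t(v)>n^{2/3}\}$ and $U:=V(G)\setminus W$, so $|W|\le2n^{1/3}$.
By~\eqref{level}, every $v\in U$ satisfies $\bar d(v)=t(v)\le n^{2/3}$.

Call $w\in W$ \emph{dominant} if $d(w)-t(w)<\theta n$.
Such a vertex has $t(w)\ge\mu n/2$, and it has at least $k-\theta n$ non-neighbours in $U$ because $t(w)\le\bar d(w)$.
If there were two dominant vertices, then $\sum_{v\in U}t(v)\ge2k-2\theta n$, which would give $\sum_vt(v)>2k$.
So there is at most one, which we call $w^*$.

Let $k_0:=\lfloor\kappa|U|\rfloor$.
Form $2k_0$ colours whose terminals are distinct vertices of $U$, except that all their starts are $w^*$ if this vertex exists.
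Let $\cC_0$ consist of $k_0$ of them. Give each edge of $G[W]$ its own colour among the other $k_0$.
We have $t(w^*)\le k$, and $t(v)\le k-\theta n/2$ for all other $v$. So the remaining ends can be paired up to form $k-2k_0$ more colours.

Each $w\in W$ gets one slot in each colour of which it is a terminal, and two slots in each of $(d(w)-t(w))/2\le k-t(w)$ other colours.
If $w\ne w^*$, we include the first $2k_0$ colours among the latter.
Thus $w$ has $d(w)$ slots, and each edge of $G[W]$ fills one slot at each of its ends.

For $w\ne w^*$, set aside its slots in $\cC_0$ together with $2k_0$ edges from $w$ to $U$.
Fill the slots of $w^*$ in $\cC_0$ with edges to vertices of $U$ which are not terminals of $\cC_0$.
Then, for each $w\in W$ in turn, match its remaining edges with its remaining slots, so that within each colour the ends in $U$ are distinct and are not terminals.
This is possible by ($\dagger$), since there are at least $\mu n/2$ slots, and each slot or edge has $O(n^{2/3})$ conflicts.

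Each colour outside $\cC_0$, together with its terminals, is now a linear forest on $O(n^{1/3})$ vertices.
Its terminals are ends of different components, and all its other ends lie in $U$.
By Lemma~\ref{link} in $G[U]$, join all its components except that of the target into one path which begins at the start.
Use this path and the component of the target as fixed initial and final segments.
For the colours of $\cC_0$, use the edges at $w^*$, if any, as initial segments.

We obtain an $\eps$-bounded scheme on $U$ in which all slacks are zero.
Apply Lemma~\ref{many} to the graph of unused and set-aside edges, with $U,U,W\setminus\{w^*\}$ in place of $V,U,W$ and with $\sigma=\mu=1/2$.
Restoring the fixed segments gives a decomposition of $G$ into $k$ paths.
\end{proof}

\subsection{Graphs with several robust components}
In this case there are no exceptions to the bound $\lfloor n/2\rfloor$.

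\begin{lemma}\label{several}
Let $1/n\ll\rho\ll\mu$. Let $G$ be a connected graph on $n$ vertices with a partition $V_1,\dots,V_r$ satisfying {\rm(P1)} and {\rm(P2)}, where $r\ge2$. Then $\pn(G)\le n/2$.
\end{lemma}

\begin{proof}
Since $r\le1/\mu$, the pigeonhole principle gives constants $\rho\ll\xi\ll\theta\ll\mu$ such that every pair $ij$ with $i\ne j$ is either \emph{poor}, meaning $e(V_i,V_j)\le\xi n$, or \emph{rich}, meaning $e(V_i,V_j)\ge\theta n$.
Call $V_i$ \emph{rich} if $i$ lies in a rich pair, and \emph{poor} otherwise.
Let $W$ be the set of vertices with more than $r\xi n$ neighbours outside their own part, and let $U_i:=V_i\setminus W$.
Then $|W|\le\xi n$, and $W$ meets only rich parts.

For $w\in W$, let $t(w)$ be $1$ if $d(w)$ is odd and $0$ otherwise.
For $I\subseteq\{1,\dots,r\}$ let $V_I:=\bigcup_{i\in I}V_i$. Let $t_I(w)$ be $t(w)$ if $w\in V_I$ and $0$ otherwise, and let $f_w(I)$ be the number of edges of $G-w$ with exactly one end in $V_I$.
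We first decide how many paths will end in each part.

\stage{Claim 1}{There are integers $e_1,\dots,e_r$ with sum at most $n$ such that $|V_i|-1\le e_i\le|V_i|+r$ and $e_i\equiv e(V_i,V(G)\setminus V_i)\pmod2$ for all $i$. Moreover, writing $e_I:=\sum_{i\in I}e_i$, for all $w\in W$ and all $I$ we have}
\begin{equation}\label{cut}
d(w,V_I)+t_I(w)\le e_I+\min\{r,f_w(I)\}+1.
\end{equation}

To see this, choose pairwise non-adjacent vertices $u_i\in U_i$.
Take the set of vertices of even degree in $V_i$, and add or remove $u_i$ if its size is odd. Split the resulting set into pairs, and switch each pair between being an edge and a non-edge.
In the new graph $G^*$, only the $u_i$ can have even degree.
By Theorem~\ref{pyber}, $G^*$ decomposes into at most $n/2$ paths. Let $e_i$ be the number of their ends in $V_i$.
Everything except~\eqref{cut} is now clear.

From each edge of $G^*$ between $w$ and $V_I$, follow its path away from $w$ until the path ends or leaves $V_I$.
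Different edges lead to different ends or to different edges of $G-w$. So $d_{G^*}(w,V_I)\le e_I+f_w(I)$.
Also $d_{G^*}(w,V_I)\ge d(w,V_I)+t_I(w)-1$, since $w$ loses at most one edge, and loses none if $t(w)=1$.
Finally $d(w,V_I)+t_I(w)\le|V_I|\le e_I+r$. This proves Claim~1.

\stage{Step 1}{Colours which cross between parts.}
For each pair $ij$ we define a graph $F_{ij}\subseteq G[V_i,V_j]$ and split it into matchings of odd size.
Each matching will be a \emph{crossing colour} of \emph{type} $ij$.
If $ij$ is poor, let $F_{ij}:=G[V_i,V_j]$ and split it into single edges.

Suppose that $ij$ is rich, and let $p:=\lfloor\theta n\rfloor$.
Put into $F_{ij}$ all edges of $G[V_i,V_j]$ with no end or both ends in $W$.
If $w\in W\cap V_i$ has at most $2\sqrt\xi n$ edges to $U_j$, add them all. Otherwise add $r$ or $r+1$ of them, so that an even number remain.
Do the same with $i$ and $j$ exchanged. At this point $\Delta(F_{ij})\le3\sqrt\xi n$.

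If $e(F_{ij})<p$, repeatedly add two more edges with a common end $w\in W$, and add all remaining edges of $G[V_i,V_j]$ at $w$ if fewer than $\sqrt\xi n$ are left. Stop once $e(F_{ij})\ge p$, and split $F_{ij}$ into single edges.

If instead $e(F_{ij})\ge p$ at the outset, greedily group its edges into pairs of disjoint edges. The unpaired edges form a star.
Break up pairs until there are $p$ or $p+1$ single edges, each of which begins a matching.
Distribute the remaining pairs greedily among $\lfloor p/2\rfloor$ of these matchings, so that each has at most $\xi n$ edges.
This is possible since a pair meets at most $12\sqrt\xi n$ matchings and $e(F_{ij})\le\rho n^2$.

So a rich pair has between $p$ and $2p$ colours, of which at least $p/2$ are single edges. For all pairs we have the following.
\begin{itemize}
\item[(F1)] Each edge of $G[V_i,V_j]-F_{ij}$ has exactly one end in $W$. The degree of each $w\in W$ in this graph is even, and is either $0$ or at least $\sqrt\xi n$.
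\item[(F2)] For each $w\in W$, at least $\min\{r,e_{G-w}(V_i,V_j)\}$ edges of $F_{ij}$ avoid $w$.
\end{itemize}

For each rich pair $ij$, declare $\lfloor p/100\rfloor$ single-edge colours to be \emph{shielded at $V_i$}, and equally many others to be \emph{shielded at $V_j$}.
At most one vertex lies in more than two thirds of the colours of type $ij$. If there is one, then all these colours are single edges, and we choose the shielded colours to contain it.
The shielded colours will supply free sets in the rich parts.

\stage{Step 2}{Terminals.}
Let $c_i$ be the number of crossing colours whose type involves $i$.
Then $c_i\ge1$ since $G$ is connected, and $c_i\equiv e_i\pmod2$ by (F1). Put $k_i:=(e_i+c_i)/2$.
We extend $t$ to a function $V(G)\to\{0,1,2,3\}$ such that
\begin{equation}\label{ends}
t\equiv d\pmod2,\qquad\sum_{v\in V_i}t(v)=e_i,\qquad d(v)+t(v)\le2k_i\ \text{ for all }v\in U_i.
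\end{equation}
The number of vertices of odd degree in $V_i$ has the same parity as $e_i$, and so is at most $e_i$.
It therefore suffices to check that $d(v)\le2k_i$ on $U_i$, and that the largest permitted values of $t$ on $U_i$ sum to at least $e_i$.
If $V_i$ is rich, this is clear because
\begin{equation}\label{room}
2k_i-d(v)\ge p-1-r\xi n\ge\theta n/2+3\quad\text{for all }v\in U_i.
\end{equation}
If $V_i$ is poor, then exactly $c_i$ edges leave $V_i$. So $2k_i-d(v)\ge e_i-|V_i|+1\ge0$, and the first inequality is strict unless $v$ meets all these edges.
Thus all but one vertex of $V_i$ permit a value of at least $1$, and of at least $2$ if $e_i\ge|V_i|$. This is enough.

Give each crossing colour of type $ij$ one of these ends in $U_i$ and one in $U_j$ as its terminals.
Choose all these terminals to be distinct, to avoid the matching of their own colour, and to avoid the edges of all shielded colours.
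Pair up the remaining ends in $V_i$ to form colours of \emph{type} $ii$, each with at most one terminal in $W$.
There are $\sum_ie_i/2\le n/2$ colours altogether, and exactly $k_i$ of them involve $i$.

\stage{Step 3}{Covering the edges at $W$.}
We regard each colour as a forest which contains its terminals.
Distribute the edges of $G[W\cap V_i]$ greedily among the colours of type $ii$, so that each receives a matching which avoids its terminals.
From now on, every edge added to a colour joins $W$ to a vertex outside $W$ which is not yet in that colour.
So throughout this step each colour has at most $6\xi n$ vertices, and each vertex outside $W$ lies in at most $(r+2)\xi n$ colours.

For each $w\in W\cap V_i$ and each of the at most $3r\theta n$ colours containing $w$, add an unused edge from $w$ to $U_i$, avoiding the terminals of all crossing colours.
Now $w$ has degree two in each of these colours, except that it has degree one where it is a terminal.
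Let $d_j(w)$ be the number of unused edges from $w$ to $U_j$.
By (F1) and the choice of $t(w)$, each $d_j(w)$ is even, and is either $0$ or at least $\sqrt\xi n$. It is $0$ if $V_j$ is poor.

Call a colour \emph{available for $(w,i)$} if it does not contain $w$, its type involves $i$, and it is not shielded at $V_i$.

\stage{Claim 2}{For each $w\in W$ there are disjoint sets $K_1,\dots,K_r$ such that $K_i$ consists of $d_i(w)/2$ colours available for $(w,i)$.}
We verify Hall's condition. Fix $I$, and let $N$ be the number of colours available for $(w,i)$ for some $i\in I$.
Let $a$ count the terminals in $V_I$ of the colours which contain $w$.
Such a colour of type $ij$, where possibly $i=j$, uses one edge from $w$ to $V_i$ and another from $w$ to $V_j$, unless $w$ is its terminal. Hence
\begin{equation}\label{demand}
\sum_{i\in I}d_i(w)=d(w,V_I)-a+t_I(w).
\end{equation}

The colours avoiding $w$ have $e_I-a$ terminals in $V_I$. We compare this number with $2N$.
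A colour with both terminals in $V_I$ contributes two to each.
Now let $i\in I$ and $j\notin I$. Suppose that $h$ colours of type $ij$ avoid $w$, and that $h'$ of these are shielded at $V_i$.
Together they contribute $h-2h'$ to $2N-(e_I-a)$.

If $ij$ is rich and $w$ lies in at most two thirds of its colours, then $h-2h'\ge p/3-p/50\ge r$.
Otherwise $h'=0$ and all colours of type $ij$ are single edges, so $h\ge\min\{r,e_{G-w}(V_i,V_j)\}$ by (F2).
Summing over all such pairs gives
\[
2N\ge e_I-a+\min\{r,f_w(I)\}.
\]
By~\eqref{cut} and~\eqref{demand} we obtain $\sum_{i\in I}d_i(w)\le2N+1$. The left-hand side is even, so it is at most $2N$. This proves Claim~2.

\medskip
For each $w$ and $i$ in turn, give two of the unused edges from $w$ to $U_i$ to each colour of $K_i$.
By ($\dagger$), we can do this so that their ends in $U_i$ are not yet in that colour, since $d_i(w)\ge\sqrt\xi n$ whenever $K_i\ne\emptyset$.
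Now all edges outside the graphs $G[U_i]$ have been used.

\stage{Step 4}{Completing the paths inside each part.}
A colour $c$ of type $ij$ with $i\ne j$ consists of two isolated terminals, an odd number of paths from $U_i$ to $U_j$, and some cherries with both ends in $U_i$ or both in $U_j$.
We join its nontrivial components into one path $S_c$ from $U_i$ to $U_j$ which avoids its terminals. For this colour both terminals are targets, and both ends of $S_c$ are starts.

For a colour $c$ of type $ii$, choose a terminal in $U_i$ as its target.
Join all the other components into a path $S_c$, possibly trivial, which avoids the target and runs from the other terminal to a vertex of $U_i$. This last vertex is its start.

All these connections are provided by Lemma~\ref{link}, applied in each $G[U_i]$.
The graph $H_i$ of edges of $G[U_i]$ which are still unused is $\mu/2$-linked.
In $H_i$, consider the scheme formed by the $k_i$ colours which involve $i$. Each has its start and its target in $U_i$, and we block the other vertices of $S_c$ in $U_i$.
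This scheme is $\xi^{1/3}$-bounded, with $m=|U_i|$.
Fixing segments does not change slack, so each $v\in U_i$ has slack $k_i-(d_G(v)+t(v))/2$. Thus the scheme is feasible by~\eqref{ends}.

If $V_i$ is rich, then all slacks are at least $\theta n/4$ by~\eqref{room}.
For a colour $c$ shielded at $V_i$, the path $S_c$ has only one vertex in $U_i$. So these colours form a free set of size at least $\theta n/200$, and Lemma~\ref{few} gives a solution, with $X=X'=\emptyset$.

If $V_i$ is poor, then $S_c$ is trivial for every colour of type $ii$.
Since $t\le3$, we can choose $\lceil\theta n\rceil$ of these colours with distinct terminals. As $k_i\ge|V_i|/2$, Lemma~\ref{complete} gives a solution.

Finally, extend each $S_c$ at its start or starts by the corresponding paths of these solutions. This decomposes $G$ into at most $n/2$ paths.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}
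Choose a non-decreasing function $f$ with $f(x)\le x$ such that Lemmas~\ref{one} and~\ref{several} hold whenever $1/n\le f(\rho)$ and $\rho\le f(\mu)$.
Let $n_0$ be given by Theorem~\ref{structure} for $\alpha$ and $f$.
Let $G$ be as in Theorem~\ref{main}, with partition $V_1,\dots,V_r$.

If $r\ge2$, then $\pn(G)\le\lfloor n/2\rfloor$ by Lemma~\ref{several}.
If $r=1$, then Lemma~\ref{one} applies with $k=\lceil n/2\rceil$.
It also applies with $k=\lfloor n/2\rfloor$ unless $G$ is an odd semi-clique.
\hfill$\square$

\end{document}
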